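\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\id}{\mathrm{id}}

\title{Cross-ratio degrees, one triangle at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A triangulation of an $n$-gon singles out $n-3$ cross-ratios of $n$ points on $\P^1$. Silversmith proved that general values of these cross-ratios are attained by exactly $2^{I}$ configurations, where $I$ is the number of internal triangles. We give a short elementary proof. The points are placed one triangle at a time, starting from an ear. An internal triangle requires solving a quadratic equation, and the other triangles leave no choice.
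\end{abstract}

\maketitle

\section{Introduction}
Label the edges of a convex $n$-gon cyclically by $[n]=\{1,\ldots,n\}$, and let $T$ be a triangulation, regarded as a set of $n-3$ noncrossing diagonals. The word \emph{edge} will always mean an edge of the $n$-gon. Each diagonal $D$ meets four edges, two at each endpoint; let $S_D\subseteq[n]$ be the set of these. A triangle of $T$ is \emph{internal} if none of its sides is an edge, and is an \emph{ear} if two of its sides are edges.

For a finite set $A$ with $|A|\ge3$, let $M_{0,A}$ be the space of tuples $(p_i)_{i\in A}$ of distinct points of the complex projective line $\P^1$, modulo M\"obius transformations. It is an irreducible variety of dimension $|A|-3$, and when $|A|=4$ a cross-ratio identifies it with $\C\setminus\{0,1\}$. Forgetting points gives a map
\[
\pi_T:M_{0,[n]}\to\prod_{D\in T}M_{0,S_D}
\]
between varieties of the same dimension. The \emph{cross-ratio degree} $d_T$ is the number of points in a general fiber of $\pi_T$. This note gives a new proof of the following formula.

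\begin{thm}[{Silversmith \cite[Thm.~1.1]{Sil24}}]\label{thm:main}
If $T$ has $I(T)$ internal triangles, then $d_T=2^{I(T)}$.
\end{thm}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8]
  \foreach \i in {1,...,7} {
    \coordinate (V\i) at ({90-(\i-2)*360/7}:2.7);
    \node at ({90-(\i-2.5)*360/7}:2.75) {\small $\i$};
  }
  \fill[green!12] (V1)--(V4)--(V6)--cycle;
  \draw (V1)--(V2)--(V3)--(V4)--(V5)--(V6)--(V7)--cycle;
  \draw (V1)--(V3);
  \draw (V1)--(V4)--(V6)--cycle;
  \foreach \i in {1,...,7} {\fill (V\i) circle (2pt);}
  \node at (barycentric cs:V1=1,V2=1.5,V3=1) {\small $\Delta_1$};
  \node at (barycentric cs:V1=1,V3=1,V4=1) {\small $\Delta_2$};
  \node at (barycentric cs:V1=1,V4=1,V6=1) {\small $\Delta_3$};
  \node at (barycentric cs:V4=1,V5=1.5,V6=1) {\small $\Delta_4$};
  \node at (barycentric cs:V6=1,V7=1.5,V1=1) {\small $\Delta_5$};
  \node[above left] at (V1) {$a$};
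  \node[right] at (V4) {$b$};
  \node[below left] at (V6) {$v$};
  \node at (9.8,0) {$
  \begin{array}{c|c|c|c}
   &\text{new edges}&\text{new sets }S_D&\text{choices}\\\hline
   \Delta_1&1,2,3,4&\{1,2,3,4\}&1\\
   \Delta_2&5&\{1,2,4,5\}&1\\
   \Delta_3&6,7&\{1,2,6,7\},\ \{4,5,6,7\}&2\\
   \Delta_4&\text{none}&\text{none}&1\\
   \Delta_5&\text{none}&\text{none}&1
  \end{array}$};
\end{tikzpicture}
\caption{Placing the points for a triangulated heptagon, which has $d_T=2$. The letters $a,b,v$ show the notation of the proof at the moment when the internal triangle $\Delta_3$ is added.}
\label{fig:Example}
\end{figure}

\subsection*{Motivation}
The cross-ratios attached to diagonals are Brown's \emph{dihedral coordinates} \cite{Bro09}, which are basic to the positive geometry of $M_{0,n}$; see Lam's survey \cite{Lam24}. The case $I(T)=0$ of Theorem~\ref{thm:main} goes back to \cite{Bro09}. As recorded in \cite{Sil24}, the general question is due to Lam, and the answer was predicted by Larson.

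The only earlier proof that we know is the one in \cite{Sil24}. It cuts the polygon into three pieces at an arbitrary internal triangle, and shows that $d_T$ is twice the product of the degrees of the pieces \cite[Lem.~3.1]{Sil24}. That lemma, which is not limited to triangulations, is proved by applying a recursion of Goldner \cite{Gol21} three times, pruning the resulting sum over marked trees with ten inequalities from a vanishing criterion, and factoring what remains. A separate induction treats $I(T)=0$. We wanted a proof that uses nothing beyond the formula for a cross-ratio, and that exhibits the $2^{I(T)}$ configurations.

\subsection*{Idea of proof}
We grow the polygon from an ear, keeping track of every edge that \emph{touches} the part built so far, even at a single vertex. With this bookkeeping, each further triangle brings exactly as many new edges (unknown points) as new diagonals (equations); see Figure~\ref{fig:Example}. The equations are therefore block triangular, with blocks of size at most two, and the blocks of size two are the internal triangles. A block of size one has one solution, and a block of size two has two.

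\begin{rem}
Neither of the two local counts is new, though we prove both. Lemma~\ref{lem:One} is the classical fact that a point is determined by its cross-ratio with three others; compare \cite[Lem.~2.5]{Sil24} and \cite[\S2]{Man26}. Lemma~\ref{lem:Two} is the six-point calculation of \cite[\S1.2.1]{Sil22}, with further points present, and corresponds to the case of \cite[Lem.~3.1]{Sil24} in which two of the three pieces are trivial. It is also the analogue of the fact that a Henneberg move of type~1 doubles the number of realizations of a rigid graph \cite[Lem.~6.1]{JO12}; see \cite{GGS20} for the link between rigidity and cross-ratios. Our contribution is the ordering that makes these two counts suffice.
\end{rem}

\subsection*{An open problem}
Silversmith asks how fast the largest degree of a map given by $n-3$ arbitrary cross-ratios grows with $n$; for $n=8$ the largest degree is $4$ \cite{Man26}. Starting from four points, our two lemmas produce degrees of at most $2^{\lfloor n/2\rfloor-2}$, as each doubling uses two points. This is the lower bound already given in \cite{Sil24}, so improving it in this way would require larger blocks.

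\section{A basic lemma}
For a morphism $f:X\to Y$ of irreducible complex varieties of the same dimension, $\deg f$ denotes the number of points in a general fiber. It equals $[\C(X):\C(Y)]$ if $f$ is dominant, and is zero otherwise. Degrees multiply under composition, and $\deg(f\times\id)=\deg f$. All maps between moduli spaces below are products of forgetful maps.

\begin{lem}\label{lem:One}
Let $A$ be a finite set, let $e\notin A$, and let $S$ consist of $e$ and three elements of $A$. Then the map $M_{0,A\cup\{e\}}\to M_{0,A}\times M_{0,S}$ has degree $1$.
\end{lem}
\begin{proof}
Put the three points labeled by $S\cap A$ at $\infty,0,1$. The positions of the other points are then coordinates on both source and target, and the map is the inclusion of the dense open set where $p_e\ne p_i$ for all $i\in A$.
\end{proof}

\section{Key lemma and proof of Theorem \ref{thm:main}}
Each factor of $2$ comes from adding two points at once.

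\begin{lem}\label{lem:Two}
Let $i,i',j,j'$ be distinct elements of a finite set $A$, and let $e,e'\notin A$ be distinct. Then the following map has degree $2$:
\[
M_{0,A\cup\{e,e'\}}\to M_{0,A}\times M_{0,\{i,i',e,e'\}}\times M_{0,\{j,j',e,e'\}}.
\]
\end{lem}
\begin{proof}
Fix $p\in M_{0,A}$, normalized so that $(p_i,p_{i'},p_j,p_{j'})=(\infty,0,1,t)$, and call the two new points $x$ and $y$. As coordinates on the last two factors take the cross-ratios
\[
\lambda=\frac{y}{x}\qquad\text{and}\qquad\mu=\frac{(y-1)(x-t)}{(y-t)(x-1)}.
\]
Fix also $\lambda\in\C\setminus\{0,1\}$. Then $y=\lambda x$, the requirement that all points be distinct excludes only finitely many $x$, and
\begin{equation}\label{eq:Quadratic}
\mu=\frac{(\lambda x-1)(x-t)}{(\lambda x-t)(x-1)}.
\end{equation}
Since $\lambda,t\notin\{0,1\}$, neither root $1/\lambda,\,t$ of the numerator equals either root $t/\lambda,\,1$ of the denominator. So the right side is a rational function of $x$ of degree $2$, and for all but finitely many $\mu$ the point $(p,\lambda,\mu)$ has exactly two preimages. As $p$ and $\lambda$ were arbitrary, every dense open subset of the target contains such a point.
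\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n=3$ both spaces are points, so let $n\ge4$. There are $n$ edges and only $n-2$ triangles, so $T$ has an ear $\Delta_1$. List the other triangles as $\Delta_2,\ldots,\Delta_{n-2}$ so that each shares a diagonal with an earlier one. Put $P_k=\Delta_1\cup\cdots\cup\Delta_k$, let $A_k$ be the set of edges with at least one endpoint in $P_k$, and let $T_k$ be the set of diagonals of $T$ contained in $P_k$, including those on its boundary. Consider
\[
\pi_k:M_{0,A_k}\to\prod_{D\in T_k}M_{0,S_D}.
\]
The ear has a single diagonal $D$, and $A_1=S_D$, so $\pi_1$ is the identity. At the other end, $\pi_{n-2}=\pi_T$.

For $k\ge2$, write $\Delta_k=abv$, where $ab$ is the diagonal shared with an earlier triangle. A chain of adjacent triangles can cross $ab$ only through $\Delta_k$, so all of $P_{k-1}$ lies on the side of $ab$ opposite to $v$. Call the elements of $A_k\setminus A_{k-1}$ and of $T_k\setminus T_{k-1}$ \emph{new}. The new diagonals are those of $av,bv$ that are not edges, and every new edge contains $v$. Of the two edges at $v$, one leads along the boundary toward $a$ and the other toward $b$. The first meets $P_{k-1}$ only when it ends at $a$, so it is new if and only if $av$ is a diagonal. Likewise, the second is new if and only if $bv$ is a diagonal.

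Now factor $\pi_k=(\pi_{k-1}\times\id)\circ\varphi_k$, where
\[
\varphi_k:M_{0,A_k}\to M_{0,A_{k-1}}\times\prod_{D\text{ new}}M_{0,S_D}.
\]
\begin{itemize}
\item If neither $av$ nor $bv$ is a diagonal, nothing is new, and $\varphi_k$ is the identity.
\item If exactly one of them is a diagonal $D$, there is one new edge, and it lies in $S_D$. So $\deg\varphi_k=1$ by Lemma~\ref{lem:One}.
\item If both are diagonals, that is, if $\Delta_k$ is internal, then both edges $e,e'$ at $v$ are new. The edges $i,i'$ at $a$ and $j,j'$ at $b$ lie in $A_{k-1}$, and are distinct because $ab$ is a diagonal. So $\deg\varphi_k=2$ by Lemma~\ref{lem:Two}.
\end{itemize}
By induction, the source and target of $\pi_k$ have the same dimension, and $\deg\pi_k=\deg\pi_{k-1}\cdot\deg\varphi_k$. Since $\Delta_1$ is not internal, $d_T=\prod_{k=2}^{n-2}\deg\varphi_k=2^{I(T)}$.
\end{proof}

\begin{rem}
The proof also gives the Galois group. Let $K$ be the function field of the target of $\pi_T$. Following the steps above, $\C(M_{0,[n]})$ is generated over $K$ by the $I(T)$ cross-ratios $x$ from Lemma~\ref{lem:Two}, one for each internal triangle. By \eqref{eq:Quadratic}, each satisfies a quadratic equation over $K$ itself, because $t,\lambda,\mu$ are the cross-ratios of the diagonals $ab,av,bv$. As the total degree is $2^{I(T)}$, the extension is Galois with group $(\Z/2\Z)^{I(T)}$.
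\end{rem}

\end{document}
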